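\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\mt}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}

\title[Sharp flocking thresholds with normalized weights and delay]{Sharp flocking thresholds for the Cucker--Smale model with normalized weights and time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We sharpen the flocking theorem of Choi and Haskovec for the delayed Cucker--Smale system with normalized weights. For integrable influence functions $\psi$ with algebraic decay we determine the flocking threshold, up to constant factors, for all values of the delay $\tau$, the maximal speed $R_v$ and the initial diameter. It exceeds the known bound by a factor of order $1/\psi(R_v\tau)$. For general $\psi$ we prove an explicit flocking condition whose constant is optimal in the limit of many particles. It extends to the kinetic equation, where it is exact for exponential $\psi$ and every delay. As a consequence, a long delay can produce flocking in a group that would split without delay. Finally, we show that flocking is unconditional if and only if $\psi$ is not integrable or there are at most three particles.
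\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group of agents that adjust their velocities to those of their neighbors may settle into a common motion, or it may break apart. The model of Cucker and Smale \cite{CS} is the standard setting in which to ask which of the two happens. It describes $N\geq2$ agents with positions $x_i(t)\in\R^d$ and velocities $v_i(t)\in\R^d$, whose interaction weakens with distance according to an \emph{influence function} $\psi$. The spread of the group is measured by
\[
 d_X(t):=\max_{i,j}|x_i(t)-x_j(t)|,\qquad d_V(t):=\max_{i,j}|v_i(t)-v_j(t)|.
\]

\begin{definition}[Asymptotic flocking]
A solution \emph{flocks} if $\sup_{t\geq0}d_X(t)<\infty$ and $d_V(t)\to0$ as $t\to\infty$. Flocking is \emph{unconditional} if every solution flocks.
\end{definition}

Without delay, the Lyapunov method of Ha and Liu \cite{HL} leads to the sufficient condition $d_V(0)<\int_{d_X(0)}^\infty\psi$. The same condition is sufficient for the normalized weights of Motsch and Tadmor \cite{MT1,MT2}. A delay was added to the normalized model by Liu and Wu \cite{LW} and by Choi and Haskovec \cite{CH}. The system of \cite{CH}, which is the subject of this paper, reads
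\begin{equation}\label{sys}
 \dot x_i(t)=v_i(t),\qquad \dot v_i(t)=\sum_{k=1}^N\phi_{ik}(t)\bigl(v_k(t-\tau)-v_i(t)\bigr),\qquad t>0.
\end{equation}
Here $\tau\geq0$, $\phi_{ii}:=0$, and for $k\neq i$
\begin{equation}\label{phi}
 \phi_{ik}(t):=\frac{\psi(\ell_{ik}(t))}{\sum_{l\neq i}\psi(\ell_{il}(t))},\qquad \ell_{ik}(t):=|x_i(t)-x_k(t-\tau)|.
\end{equation}
The initial datum consists of the trajectories $x_i,v_i$ on $[-\tau,0]$.

\begin{assumption}\label{ass}
The function $\psi:[0,\infty)\to(0,1]$ is Lipschitz and nonincreasing, and $\psi(0)=1$. The initial velocities are continuous, and $\dot x_i=v_i$ on $[-\tau,0]$.
\end{assumption}

The last requirement is not stated in \cite{CH}, but the proof there uses it. Let $K$ be the convex hull of $\{v_i(s):1\leq i\leq N,\ -\tau\leq s\leq0\}$. Throughout we write
\begin{equation}\label{notation}
\begin{gathered}
 R_v:=\max_{v\in K}|v|,\qquad r_v:=\min_{v\in K}|v|,\qquad \Delta_v:=\diam K,\qquad L:=R_v\tau,\\
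 D:=d_X(-\tau),\qquad E:=d_V(0)+\int_{-\tau}^0d_V(s)\dd s\leq(1+\tau)\Delta_v .
\end{gathered}
\end{equation}
The main theorem of Choi and Haskovec \cite[Theorem 2.1]{CH} asserts exponential flocking under the condition
\begin{equation}\label{CHcond}
 E<\int_{D+L}^\infty\psi(s)\dd s .
\end{equation}
Haskovec \cite{H} later gave a different condition, which also covers variable delays, and distributed delays were treated in \cite{CP}. For weights that are not normalized, Rodriguez Cartabia \cite{RC} proved unconditional flocking for every delay when $\int^\infty\psi=\infty$, and gave a two-particle counterexample for integrable power laws. See \cite{Con,CHP} for variable delays and reaction delays.

For integrable $\psi$, the conditions of \cite{CH} and \cite{H} are the best we know of for \eqref{sys}. Both deteriorate as the distance $L$ traveled during one delay grows, and for fixed, unequal initial velocities both force $\tau$ to be small. We show that this does not reflect the behavior of the system. Our results are the following.

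\begin{itemize}
\item For $\psi$ comparable to $(1+s)^{-\alpha}$ with $\alpha>1$, which includes the Cucker--Smale function $(1+s^2)^{-\beta}$ with $\beta>1/2$, the threshold for $(1+\tau)\Delta_v$ is
\[
 \frac1{\psi(L)}\int_{D+L}^\infty\psi(s)\dd s
\]
up to constant factors independent of $\tau$, $R_v$ and $D$, for each $N\geq4$ (Theorem \ref{thm:alg}). Thus \eqref{CHcond} misses the threshold by an unbounded factor of order $(1+R_v\tau)^\alpha$.
\item For every $\psi$ we prove an explicit flocking condition (Theorem \ref{thm:main}, and Theorem \ref{thm:kin} for the kinetic equation). It contains the condition that the proof in \cite{CH} establishes, and that of \cite{H} for the system \eqref{sys}; see Remark \ref{rem:compare}. Its constant is optimal as $N\to\infty$, for every integrable $\psi$ and every $\tau$ (Corollary \ref{cor:opt}).
\item A group that splits for $\tau=0$ may flock for all large $\tau$ (Corollary \ref{cor:long} and Remark \ref{rem:induced}).
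\item Flocking is unconditional if and only if $N\leq3$ or $\int^\infty\psi=\infty$ (Theorem \ref{thm:dich}). The case $N=3$ was predicted in \cite[Section 4.2]{CH} from a heuristic argument and simulations.
\end{itemize}

Our starting point is that normalized weights only depend on ratios of values of $\psi$. Such ratios were used by Ha and Wang \cite{HW} for the undelayed kinetic model with heavy tails. We measure contraction by Dobrushin's ergodicity coefficient \cite{Sen}, which was applied to undelayed flocking models in, e.g., \cite{Cot}, and we adapt the Lyapunov functional of \cite{HL,CH}. The main new argument is in Lemma \ref{lem:multi}. There we follow the flow of information over $N+1$ delay periods, and use that in a moving group it can be traced back to a particle that perceives no close neighbor.

Section \ref{sec:par} contains the sufficient conditions for the particle system, and Section \ref{sec:kin} treats the kinetic equation. In Section \ref{sec:few} we study small groups and two-cluster solutions, which give all the optimality statements.

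\section{Flocking in the discrete particle model}\label{sec:par}

\begin{remark}[Existence of solutions]
The Cauchy--Lipschitz theorem and the method of steps give a unique local solution of \eqref{sys}--\eqref{phi}. It is global by Lemma \ref{lem:hull} below.
\end{remark}

\subsection{General influence functions}
For $q\geq0$ and $s\geq0$ define
\begin{equation}\label{eta}
\begin{gathered}
 \chi(q):=\frac{2q}{1+q},\qquad \kappa:=\frac{N-2}{N},\\
 \Theta(s):=\min_{(r_v\tau-s)_+\leq a\leq L}\frac{\psi(a+s)}{\psi(a)},\qquad
 \eta(s):=\chi\bigl(\kappa\Theta(s)\bigr).
\end{gathered}
\end{equation}
For $N\geq3$ the functions $\Theta$ and $\eta$ are continuous and nonincreasing, with values in $(0,1]$, and
\begin{equation}\label{etalow}
 \Theta(s)\geq\psi(s+L),\qquad \eta(s)\geq\frac{N-2}{N-1}\,\Theta(s)\geq\frac12\,\Theta(s).
\end{equation}

\begin{theorem}\label{thm:main}
Let $N\geq3$ and $\tau\geq0$, and suppose that
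\begin{equation}\label{cond}
 d_V(0)+\int_{-\tau}^0\bigl(1-\eta(d_X(s))\bigr)d_V(s)\dd s<\int_{d_X(0)}^\infty\eta(s)\dd s .
\end{equation}
This holds, in particular, if
\begin{equation}\label{cond2}
 E<\int_D^\infty\frac{2\kappa\Theta(s)}{1+\kappa\Theta(s)}\dd s .
\end{equation}
Let $d_*$ be such that $\int_{d_X(0)}^{d_*}\eta$ equals the left-hand side of \eqref{cond}. Then
\begin{equation}\label{concl}
 d_X(t)\leq d_*,\qquad d_V(t)\leq\Bigl(\max_{[-\tau,0]}d_V\Bigr)e^{-Ct}\qquad\text{for }t\geq0,
\end{equation}
where $C\in(0,1]$ solves $1-C=(1-\eta_*)e^{C\tau}$ with $\eta_*:=\eta\bigl(\max\{d_*,\max_{[-\tau,0]}d_X\}\bigr)$.
\end{theorem}

\begin{remark}
For the usual influence functions the shift by $L$ in \eqref{CHcond} disappears. If $\psi$ is log-convex, as are $e^{-\lambda s}$ and $(1+s)^{-\alpha}$, then $\Theta\geq\psi$. If $\psi(s)=(1+s^2)^{-\beta}$, then $\Theta(s)\geq(1+s)^{-2\beta}$, because $1+(a+s)^2\leq(1+a^2)(1+s)^2$. Neither bound involves $\tau$ or $R_v$.
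\end{remark}

\begin{remark}[Comparison with earlier conditions]\label{rem:compare}
(a) The proof of \cite[Lemma 2.3]{CH} uses a positive lower bound for all the weights, although $\phi_{ii}=0$. For $\psi\equiv1$ that lemma would give $\dot d_V\leq-d_V$. However, $w=v_i-v_j$ then solves $\dot w=-w-w(t-\tau)/(N-1)$, so $d_V$ can grow from $d_V(0)=0$. Accounting for the diagonal, as is done in \cite{H}, puts the factor $\frac{N-2}{N-1}$ on the right-hand side of \eqref{CHcond}. By \eqref{etalow}, this corrected condition implies \eqref{cond2} for every $N\geq3$.

(b) Condition \eqref{CHcond} as printed implies \eqref{cond2} for all data and delays once $N\geq N_0(\psi)$. Only integrable $\psi$ need an argument. The function $\chi(\kappa\psi)-\psi$ is negative exactly on the initial interval where $\psi>\frac{N-4}{N-2}$. Its integral over $[0,\infty)$ tends to $\int_0^\infty\psi\frac{1-\psi}{1+\psi}>0$ as $N\to\infty$. So for large $N$ its integral over every half-line $[a,\infty)$ is nonnegative. The case $N\leq3$ is covered by Theorem \ref{thm:dich}. For $4\leq N<N_0(\psi)$ we make no general claim about the uncorrected condition.

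(c) Put $X_0:=\max_{[-\tau,0]}d_X$ and $V_0:=\max_{[-\tau,0]}d_V$. In our setting, \cite[Theorem 2]{H} assumes that some $C\in(0,1)$ satisfies
\[
 1-C=(1-a)e^{C\tau},\qquad a:=\tfrac{N-2}{N-1}\,\psi(L+X_0+V_0/C).
\]
This also implies \eqref{cond}. Indeed, $\eta\geq a$ on $[0,X_0+V_0/C]$. Hence the left-hand side of \eqref{cond} is at most $V_0(1+(1-a)\tau)$, and the right-hand side exceeds $aV_0/C$. It remains to note that $a-C=(1-a)(e^{C\tau}-1)\geq(1-a)C\tau$.
\end{remark}

We prepare the proof of Theorem \ref{thm:main} with four lemmas. Write $\bv=(v_1,\dots,v_N)$, and let $\Phi(t)$ be the stochastic matrix $(\phi_{ik}(t))$. The velocity equation is equivalent to
\begin{equation}\label{duhamel}
 \bv(t)=e^{t_0-t}\bv(t_0)+\int_{t_0}^te^{s-t}\,\Phi(s)\bv(s-\tau)\dd s,\qquad t\geq t_0\geq0 .
\end{equation}
The first two lemmas are standard; compare \cite{CH,RC}.

\begin{lemma}\label{lem:max}
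Let $y$ be continuous on $[t_0-\tau,T]$ and nonpositive on $[t_0-\tau,t_0]$. If $y(t)\leq\int_{t_0}^te^{s-t}y_+(s-\tau)\dd s$ for $t\in[t_0,T]$, then $y\leq0$.
\end{lemma}

\begin{proof}
The number $M:=\max y_+$ satisfies $M\leq(1-e^{t_0-T})M$, so $M=0$.
\end{proof}

\begin{lemma}\label{lem:hull}
For $t\geq t_0\geq0$, each $v_i(t)$ lies in the convex hull of $\{v_k(s):1\leq k\leq N,\ t_0-\tau\leq s\leq t_0\}$. In particular, $v_i(t)\in K$ for all $t\geq-\tau$.
\end{lemma}

\begin{proof}
Suppose that the hull lies in a half-space $\{v:\xi\cdot v\leq M\}$. By \eqref{duhamel}, Lemma \ref{lem:max} applies to $y(t):=\max_i\xi\cdot v_i(t)-M$. So the velocities remain in every such half-space.
\end{proof}

For $\bu\in(\R^d)^N$ let $\diam\bu:=\max_{i,j}|u_i-u_j|$, which is a seminorm. The \emph{Dobrushin coefficient} of a stochastic matrix $P$ is
\[
 \mu(P):=\min_{i,j}\sum_k\min\{P_{ik},P_{jk}\}.
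\]
We use two classical facts about stochastic matrices $P$ and $Q$:
\begin{equation}\label{dob}
 \diam(P\bu)\leq(1-\mu(P))\diam\bu,\qquad \mu(PQ)\geq\mu(P).
\end{equation}
For the first, subtract $\min\{P_{ik},P_{jk}\}$ from rows $i$ and $j$. What remains are two nonnegative vectors of equal mass, at most $1-\mu(P)$. For the second, note that $(PQ)_{il}$ and $(PQ)_{jl}$ are both at least $\sum_k\min\{P_{ik},P_{jk}\}Q_{kl}$, and sum over $l$.

The next lemma is a version, for matrices with zero diagonal, of the Birkhoff--Hopf contraction ratio $\frac{1-q}{1+q}=1-\chi(q)$; see \cite{Sen}.

\begin{lemma}\label{lem:overlap}
Let $N\geq3$ and $q\in(0,1]$. Let $P$ be a stochastic matrix with zero diagonal such that $P_{ik}\geq qP_{il}$ whenever $k,l\neq i$. Then $\mu(P)\geq\chi(\kappa q)$.
\end{lemma}

\begin{proof}
Fix $i\neq j$, and let $S:=\{k:P_{ik}>P_{jk}\}$ and $m:=|S|$. All off-diagonal entries are positive, so $j\in S$ and $i\notin S$. We have
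\[
 \sum_k\min\{P_{ik},P_{jk}\}=b+b',\qquad b:=\sum_{k\in S}P_{jk},\quad b':=\sum_{k\notin S}P_{ik}.
\]
Summing $P_{jk}\geq qP_{jl}$ over $k\in S\setminus\{j\}$ and $l\notin S$ gives $(N-m)b\geq q(m-1)(1-b)$, that is,
\[
 b\geq p(m):=\frac{q(m-1)}{N-m+q(m-1)} .
\]
In the same way, $b'\geq p(N-m)$. The derivative $p'(m)=q(N-1)(N-m+q(m-1))^{-2}$ is nondecreasing on $[1,N-1]$. By convexity, $b+b'\geq2p(N/2)=\chi(\kappa q)$.
\end{proof}

\begin{lemma}\label{lem:sddi}
Let $N\geq3$. Then $|\dot d_X|\leq d_V$ almost everywhere on $(-\tau,\infty)$, and
\begin{equation}\label{sddi}
 \dot d_V(t)\leq\bigl(1-\eta(d_X(t-\tau))\bigr)d_V(t-\tau)-d_V(t)\qquad\text{for a.e. }t>0 .
\end{equation}
If $d_X\leq\bar d$ on $[-\tau,\infty)$, then $d_V(t)\leq(\max_{[-\tau,0]}d_V)e^{-Ct}$ for $t\geq0$, where $C\in(0,1]$ is the unique solution of $1-C=(1-\eta(\bar d))e^{C\tau}$.
\end{lemma}

\begin{proof}
The first claim follows from $|d_X(t)-d_X(s)|\leq\int_s^td_V$ for $s\leq t$.

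Fix $t\geq0$ and $k,l\neq i$, and let $s:=d_X(t-\tau)$. Lemma \ref{lem:hull} gives $x_i(t)-x_i(t-\tau)\in\tau K$. By the triangle inequality, at time $t$,
\[
 \ell_{il}\geq(r_v\tau-s)_+,\qquad \ell_{ik}\leq L+s,\qquad \ell_{ik}\leq\ell_{il}+s .
\]
Thus $a:=\min\{\ell_{il},L\}$ is admissible in \eqref{eta}, and
\begin{equation}\label{ratio}
 \psi(\ell_{ik})\geq\psi(a+s)\geq\Theta(s)\psi(a)\geq\Theta(s)\psi(\ell_{il}).
\end{equation}
Lemma \ref{lem:overlap} yields $\mu(\Phi(t))\geq\eta(d_X(t-\tau))$. By \eqref{duhamel} and \eqref{dob},
\begin{equation}\label{intineq}
 d_V(t)\leq e^{t_0-t}d_V(t_0)+\int_{t_0}^te^{s-t}\bigl(1-\eta(d_X(s-\tau))\bigr)d_V(s-\tau)\dd s .
\end{equation}
Since $|\dot v_i|\leq\Delta_v$, the function $d_V$ is Lipschitz on $[0,\infty)$. Letting $t\downarrow t_0$ in \eqref{intineq} gives \eqref{sddi} at every point of differentiability.

The last claim is Halanay's inequality. The function $z(t):=(\max_{[-\tau,0]}d_V)e^{-Ct}$ solves $\dot z+z=(1-\eta(\bar d))z(t-\tau)$. By \eqref{intineq} with $t_0=0$, Lemma \ref{lem:max} applies to $d_V-z$.
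\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the locally Lipschitz function
\[
 \mathcal L(t):=d_V(t)+\int_{t-\tau}^t\bigl(1-\eta(d_X(s))\bigr)d_V(s)\dd s+\int_{d_X(0)}^{d_X(t)}\eta(s)\dd s,\qquad t\geq0 .
\]
By Lemma \ref{lem:sddi}, for almost all $t>0$,
\[
 \dot{\mathcal L}(t)\leq\eta(d_X(t))\bigl(\dot d_X(t)-d_V(t)\bigr)\leq0 .
\]
The first two terms of $\mathcal L$ are nonnegative, so $\int_{d_X(0)}^{d_X(t)}\eta\leq\mathcal L(0)=\int_{d_X(0)}^{d_*}\eta$. Hence $d_X(t)\leq d_*$, and the last part of Lemma \ref{lem:sddi} completes the proof of \eqref{concl}. Finally, $\int_D^{d_X(0)}\eta\leq\int_{-\tau}^0\eta(d_X)d_V$, so \eqref{cond2} implies \eqref{cond}.
\end{proof}

If the group has a net motion, meaning that $r_v>0$, the right-hand side of \eqref{cond2} can grow linearly in $\tau$. This has the following consequence.

\begin{corollary}[Long delays]\label{cor:long}
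Let $N\geq3$, and suppose that $\psi(2s)\geq\theta\psi(s)$ for some $\theta\in(0,1]$ and all $s\geq0$. Then the solution flocks if
\begin{equation}\label{long}
 E\leq\frac\theta2\Bigl(\frac{r_v\tau}2-D\Bigr).
\end{equation}
In particular, fix vectors $\bar x_i,\bar v_i$ and consider the datum $x_i(s)=\bar x_i+s\bar v_i$, $v_i(s)=\bar v_i$. If $6\Delta_v<\theta r_v$, the solution flocks for every
\[
 \tau\geq\frac{4\Delta_v+2d_X(0)}{\theta r_v-6\Delta_v}.
\]
\end{corollary}

\begin{proof}
If $s\leq r_v\tau/2$, every admissible $a$ in \eqref{eta} satisfies $a\geq s$. Hence $\Theta(s)\geq\theta$ and $\eta(s)\geq\theta/2$. Since $\eta>0$ everywhere, \eqref{long} implies \eqref{cond2}. For the second claim, use $E=(1+\tau)\Delta_v$ and $D\leq d_X(0)+\tau\Delta_v$.
\end{proof}

\subsection{Algebraically decaying influence functions}
We now assume that, for some $\alpha>1$ and $A\geq1$,
\begin{equation}\label{alg}
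 A^{-1}(1+s)^{-\alpha}\leq\psi(s)\leq A(1+s)^{-\alpha}\qquad\text{for }s\geq0 .
\end{equation}
The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $\alpha$ and $A$. Set
\begin{equation}\label{T}
 \mt:=\frac1{\psi(L)}\int_{D+L}^\infty\psi(s)\dd s\asymp\frac{(1+L)^\alpha}{(1+D+L)^{\alpha-1}} .
\end{equation}

\begin{theorem}\label{thm:alg}
Assume \eqref{alg}. There are positive constants $c=c(\alpha,A,N)$ and $\bar c=\bar c(\alpha,A)$ such that the following holds for all $\tau\geq0$ and $d\geq1$.
\begin{enumerate}
\item[(i)] Let $N\geq3$. Every solution with $(1+\tau)\Delta_v\leq c\,\mt$ flocks, and $d_V$ decays exponentially.
\item[(ii)] Let $N\geq4$. Prescribe any values $D\geq0$ and $0<\Delta_v\leq2R_v$ with $(1+\tau)\Delta_v\geq\bar c\,\mt$. Then some solution with these values does not flock.
\end{enumerate}
\end{theorem}

The restriction $\Delta_v\leq2R_v$ in (ii) is satisfied by every datum.

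\begin{remark}[Dependence on $N$]
The constant $c$ can instead be chosen to depend only on $\alpha$, $A$ and an upper bound for $D$. Let $L_0:=\max\{1,4D\}$. If $L\leq L_0$, then $\int_D^\infty\eta\geq\frac12\psi(L_0)\mt$ by \eqref{etalow}, and Theorem \ref{thm:main} applies. If $L>L_0$, then $\mt\lesssim L$. For small $c$ we get $(1+\tau)\Delta_v\leq\theta L/16$ with $\theta:=A^{-2}2^{-\alpha}$. Then $r_v\tau\geq L-\tau\Delta_v\geq3L/4$, and \eqref{long} holds. We do not know whether $c$ can be independent of both $N$ and $D$.
\end{remark}

Part (i) does not follow from Theorem \ref{thm:main} when $D\gg L\gg1$. In that regime a particle may sit at the delayed position of another one, and then it gives distant particles a weight of order $\psi(D)$ only. The next lemma shows that over $N+1$ delay periods the contraction is nevertheless of the larger order $\psi(D)/\psi(L)$.

\begin{lemma}\label{lem:multi}
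Assume \eqref{alg}. Let $N\geq3$ and $H:=(N+1)(1+\tau)$, and suppose that $L\geq1$ and $H\Delta_v\leq L/16$. There is $c_1=c_1(\alpha,A,N)\in(0,1)$ such that, whenever $t\geq H$ and $\rho:=d_X(t)\geq8L$,
\[
 d_V(t)\leq\bigl(1-c_1(L/\rho)^\alpha\bigr)\max_{[t-H,t]}d_V .
\]
\end{lemma}

\begin{proof}
Put $n:=N+1$, $J:=[t-H+\tau,t]$, $\delta:=A^{-2}8^{-\alpha}$ and $\varepsilon:=\delta N^{-1}(L/\rho)^\alpha$. The main task is to prove that
\begin{equation}\label{prod}
 \mu\bigl(\Phi(t_1)\cdots\Phi(t_n)\bigr)\geq N^{-N}\delta\varepsilon\qquad\text{for all }t_1,\dots,t_n\in J .
\end{equation}

\emph{Step 1: geometry.} Choose $u\in K$ with $|u|=R_v$, let $\xi:=u/R_v$, and define
\[
 \lambda_{ik}:=|x_i(t)-x_k(t)+L\xi| .
\]
By Lemma \ref{lem:hull}, all velocities stay within $\Delta_v$ of $u$. Since $\tau u=L\xi$, we obtain for $s\in J$
\begin{equation}\label{freeze}
 |\ell_{ik}(s)-\lambda_{ik}|\leq2H\Delta_v\leq L/8,\qquad \ell_{ik}(s)\leq\rho+9L/8\leq2\rho .
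\end{equation}
Call $i$ \emph{exposed} if $\lambda_{ik}\geq L/2$ for all $k\neq i$. This notion does not depend on $s$. Let $f_s(i)$ be an index $k\neq i$ that minimizes $\ell_{ik}(s)$, so that $\phi_{i,f_s(i)}(s)\geq1/N$. We claim that the following statements hold for every $s\in J$.
\begin{enumerate}
\item[(a)] If $i$ is exposed, then $\phi_{ik}(s)\geq\varepsilon$ for all $k\neq i$.
\item[(b)] If $i$ is not exposed, then $\xi\cdot x_{f_s(i)}(t)>\xi\cdot x_i(t)$.
\item[(c)] For every index $a$ there are $k,l\neq a$ with $\phi_{kl}(s)\geq\delta/N$.
\end{enumerate}

In case (a), all the distances $\ell_{ik}(s)$ with $k\neq i$ lie in $[3L/8,2\rho]$. As $1+2\rho\leq3\rho$, assumption \eqref{alg} gives
\[
 \phi_{ik}(s)\geq\frac{\psi(2\rho)}{N\psi(3L/8)}\geq\varepsilon .
\]

In case (b), some $\ell_{ik}(s)$ is less than $5L/8$. Hence $k:=f_s(i)$ satisfies $\lambda_{ik}<3L/4$. Projecting onto $\xi$ gives $\xi\cdot(x_i(t)-x_k(t))+L<3L/4$, which proves (b).

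For (c), choose $k$ with $|x_k(t)-x_a(t)|\geq\rho/2$. Then $\ell_{ka}(s)\geq\rho/2-9L/8\geq\rho/4$. Let $l$ maximize $\phi_{kl}(s)$ among the indices different from $a$ and $k$; such indices exist because $N\geq3$. We have
\[
 \frac{\phi_{kl}(s)}{\phi_{ka}(s)}\geq\frac{\psi(2\rho)}{\psi(\rho/4)}\geq\delta .
\]
So every entry of row $k$ is at most $\phi_{kl}(s)/\delta$. The row sums to one, and (c) follows.

\emph{Step 2: proof of \eqref{prod}.} Let $P^{(m)}:=\Phi(t_1)\cdots\Phi(t_m)$, with $P^{(0)}$ the identity. Fix two indices $i$ and $j$, and define
\[
 i_0:=i,\quad i_m:=f_{t_m}(i_{m-1}),\qquad j_0:=j,\quad j_m:=f_{t_m}(j_{m-1}).
\]
Then $P^{(m)}_{i,i_m}\geq N^{-m}$ and $P^{(m)}_{j,j_m}\geq N^{-m}$. If none of $i_0,\dots,i_{N-1}$ were exposed, then by (b) the $N+1$ indices $i_0,\dots,i_N$ would be distinct. Hence $a:=i_m$ is exposed for some $m\leq N-1$. By (a),
\begin{equation}\label{spread}
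 P^{(m+1)}_{ik}\geq N^{-m}\varepsilon\qquad\text{for all }k\neq a .
\end{equation}
There are two cases.
\begin{itemize}
\item If $j_{m+1}\neq a$, then rows $i$ and $j$ of $P^{(m+1)}$ are both at least $N^{-m-1}\varepsilon$ in column $j_{m+1}$.
\item If $j_{m+1}=a$, take $k,l\neq a$ from (c) at time $t_{m+2}$; note that $m+2\leq n$. By \eqref{spread}, $P^{(m+2)}_{il}\geq N^{-m-1}\delta\varepsilon$. By (a), applied to $a$ at time $t_{m+2}$, we also have $P^{(m+2)}_{jl}\geq N^{-m-1}\varepsilon$.
\end{itemize}
In both cases $\sum_l\min\{P^{(r)}_{il},P^{(r)}_{jl}\}\geq N^{-N}\delta\varepsilon$ for some $r\leq n$. As in the proof of \eqref{dob}, this sum is nondecreasing in $r$. This proves \eqref{prod}.

\emph{Step 3: conclusion.} For $s\geq1$, formula \eqref{duhamel} gives
\[
 \bv(s)=e^{-1}\bv(s-1)+\int_0^1e^{-\sigma}\,\Phi(s-\sigma)\bv(s-\sigma-\tau)\dd\sigma .
\]
Start from $s=t$ and substitute this identity into its own integral term, using it $n$ times in total. This is allowed because $t\geq n(1+\tau)$. The result expresses $\bv(t)$ as an average, with total mass one, of vectors $P\bv(s)$ with $P$ stochastic and $s\in[t-H,t]$. One part of this average is
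\[
 \int_{[0,1]^n}e^{-\sigma_1-\dots-\sigma_n}\,\Phi(t_1)\cdots\Phi(t_n)\bv(t_n-\tau)\dd\sigma_1\cdots\dd\sigma_n ,
\]
where $t_m:=t-\sigma_1-\dots-\sigma_m-(m-1)\tau\in J$. This part has mass $(1-e^{-1})^n$. Apply \eqref{dob} and \eqref{prod} to it, and use $\diam(P\bv(s))\leq d_V(s)$ for the rest. The lemma follows with $c_1:=(1-e^{-1})^nN^{-n}\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}(i)]
If $L\leq1$, then $\int_D^\infty\eta\geq\frac12\psi(1)\mt$ by \eqref{etalow}. So \eqref{cond2} holds for $c<2^{-\alpha-1}/A$.

Let $L>1$. Then $\mt\lesssim L$, so $H\Delta_v\leq L/16$ if $c$ is small enough. Put $\rho_0:=8(D+L)$. For $t\leq H$ we have $d_X(t)\leq D+2H\Delta_v<\rho_0$. We claim that $d_X<2\rho_0$ at all times. Otherwise there are $H\leq T_1<T_2$ with
\[
 d_X(T_1)=\rho_0,\qquad d_X(T_2)=2\rho_0,\qquad \rho_0\leq d_X\leq2\rho_0\ \text{ on }[T_1,T_2].
\]
Let $\gamma:=c_1(L/(2\rho_0))^\alpha$. Lemma \ref{lem:multi} gives $d_V(t)\leq(1-\gamma)\max_{[t-H,t]}d_V$ on $[T_1,T_2]$. Since $d_V\leq\Delta_v$ at all times, induction on $m\geq0$ shows that $d_V(t)\leq(1-\gamma)^m\Delta_v$ whenever $T_1+mH\leq t\leq T_2$. Therefore
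\[
 \rho_0\leq\int_{T_1}^{T_2}d_V(t)\dd t\leq\frac{H\Delta_v}{\gamma}\leq\frac{(N+1)\,c\,\mt}{\gamma}.
\]
By \eqref{T} we have $\gamma\rho_0\asymp c_1\mt$, so this is impossible for small $c=c(\alpha,A,N)$. Hence $d_X$ is bounded, and Lemma \ref{lem:sddi} gives the exponential decay of $d_V$.
\end{proof}

Part (ii) is proved in Section \ref{sec:four}.

\section{Measure-valued solutions: large-time behavior}\label{sec:kin}

Let $\tau>0$. The kinetic counterpart of \eqref{sys} is
\begin{equation}\label{kin}
\begin{gathered}
 \partial_tf_t+v\cdot\nabla_xf_t+\nabla_v\cdot\bigl(F[f_{t-\tau}]f_t\bigr)=0,\\
 F[f](x,v):=\frac{\int\psi(|x-y|)\,w\dd f(y,w)}{\int\psi(|x-y|)\dd f(y,w)}-v .
\end{gathered}
\end{equation}
We use the following result \cite[Theorem 3.1]{CH}. Suppose that the datum $(f_s)_{-\tau\leq s\leq0}$ is a curve of probability measures, continuous in the $1$-Wasserstein distance and supported in a fixed compact set. Then \eqref{kin} has a unique global measure-valued solution, compactly supported on bounded time intervals. It is the push-forward of $f_0$ by the flow of the field $(v,F[f_{t-\tau}])$.

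In line with Assumption \ref{ass}, we consider data made of trajectories:
\begin{equation}\label{lagr}
 f_s=\bigl(X(s,\cdot),V(s,\cdot)\bigr)\#\nu,\qquad \partial_sX=V,\qquad s\in[-\tau,0].
\end{equation}
Here $\nu$ is a probability measure with full support on a compact metric space $\Omega$, and $X,V$ are continuous on $[-\tau,0]\times\Omega$. Now $d_X(t)$ and $d_V(t)$ denote the diameters of the position and velocity supports of $f_t$, and $K$ is the convex hull of $V([-\tau,0]\times\Omega)$. We keep the notation \eqref{notation} and \eqref{eta}, but with $\kappa:=1$.

\begin{theorem}\label{thm:kin}
Let the datum be of the form \eqref{lagr}, and suppose that \eqref{cond} or \eqref{cond2} holds with $\kappa=1$. Then the solution of \eqref{kin} satisfies \eqref{concl}.
\end{theorem}

Since $\chi(\Theta(s))\geq\psi(s+L)$, the condition \eqref{CHcond} assumed in \cite[Theorem 3.3]{CH} implies the hypothesis.

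\begin{proof}
Extend $X$ and $V$ to $t>0$ by the flow. Then \eqref{lagr} holds at all times, and
\[
 \partial_tV(t,\omega)+V(t,\omega)=\int_\Omega\phi_\omega(t,\omega')V(t-\tau,\omega')\dd\nu(\omega'),
\]
where $\phi_\omega(t,\cdot)$ is the probability density proportional to $\psi(|X(t,\omega)-X(t-\tau,\cdot)|)$. Lemma \ref{lem:hull} and inequality \eqref{ratio} hold with the same proofs, with maxima taken over $\Omega$. So the ratio of any two values of $\phi_\omega(t,\cdot)$ is at least $q:=\Theta(d_X(t-\tau))$.

Let $\phi$ and $\phi'$ be two such densities, and put $S:=\{\phi>\phi'\}$ and $m:=\nu(S)$. Integrating the ratio bound over $S\times(\Omega\setminus S)$ gives
\[
 \int_S\phi'\dd\nu\geq p(m):=\frac{qm}{1-m+qm},\qquad \int_{\Omega\setminus S}\phi\dd\nu\geq p(1-m).
\]
The function $p$ is convex on $[0,1]$, so $\int\min\{\phi,\phi'\}\dd\nu\geq2p(1/2)=\chi(q)$. Subtracting the common part, as in \eqref{dob}, yields \eqref{intineq} with $\kappa=1$. The remaining steps in the proofs of Lemma \ref{lem:sddi} and Theorem \ref{thm:main} use only \eqref{intineq}, the Lipschitz continuity of $d_V$ and the bound $|d_X(t)-d_X(s)|\leq\int_s^td_V$. All three hold here.
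\end{proof}

\section{Small groups and two-cluster solutions}\label{sec:few}

This section shows that the preceding conditions are sharp, and proves the following characterization.

\begin{theorem}\label{thm:dich}
Fix $\tau\geq0$, $d\geq1$ and $N\geq2$. Flocking in \eqref{sys}--\eqref{phi} is unconditional if and only if $N\leq3$ or $\int_0^\infty\psi=\infty$. For $N\leq3$ and $T:=2\tau+1$ we have, whatever $\psi$ is,
\begin{equation}\label{three}
 d_V(t)\leq\Delta_v\bigl(1-\tfrac12e^{-T}\bigr)^{\lfloor t/T\rfloor}\qquad\text{for }t\geq0 .
\end{equation}
\end{theorem}

\subsection{Two and three particles}
The argument uses only that $\Phi$ is stochastic with zero diagonal. As in \cite{Mor,RC}, we estimate the range of the velocities over time windows of length $\tau$.

\begin{proof}[Proof of \eqref{three}]
Fix $t_0\geq0$ and a unit vector $\xi$. Let $[m,M]$ be the smallest interval that contains $\xi\cdot v_i(s)$ for all $i$ and all $s\in[t_0-\tau,t_0]$, and put $b:=(M-m)/2$. By Lemma \ref{lem:hull}, the functions $u_i(t):=\xi\cdot v_i(t_0+t)-m$ take values in $[0,2b]$ for $t\geq-\tau$.

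Since $N\leq3$, all but at most one of the numbers $u_i(0)$ lie in the same closed half of $[0,2b]$. Replacing $\xi$ by $-\xi$ if necessary, we find an index $j$ such that $u_i(0)\geq b$ for all $i\neq j$. By \eqref{duhamel}, $u_i(t)\geq be^{-t}$ for $i\neq j$ and $t\geq0$. Particle $j$ averages only over these particles. Hence, for $t\geq\tau$,
\[
 u_j(t)\geq\int_\tau^te^{s-t}\,be^{-(s-\tau)}\dd s=b\,(t-\tau)e^{-(t-\tau)} .
\]
So all the $u_i$ are at least $be^{-T}$ on $[T-\tau,T]=[\tau+1,2\tau+1]$. Thus $M-m$ shrinks at least by the factor $1-\frac12e^{-T}$ when $t_0$ increases by $T$. Iterating from $t_0=0$, using Lemma \ref{lem:hull} and maximizing over $\xi$, we obtain \eqref{three}.
\end{proof}

\subsection{Four or more particles}\label{sec:four}
Let $N\geq4$, $D\geq0$ and $0<\Delta_v\leq2R_v$. The \emph{two-cluster datum} with these parameters lies on a line, which we identify with $\R$. On $[-\tau,0]$, a cluster of $m:=\lceil N/2\rceil$ coinciding particles moves with velocity $R_v$. A cluster of $m':=\lfloor N/2\rfloor$ coinciding particles moves with velocity $R_v-\Delta_v$. At time $-\tau$ the first cluster is ahead by $D$. These parameters agree with \eqref{notation}, and $E=(1+\tau)\Delta_v$. This is the analogue for normalized weights of the two-particle examples in \cite{CS,RC}.

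By uniqueness, the particles of each cluster coincide at all times. The differences $z$ and $w=\dot z$ of the cluster positions and velocities satisfy
\begin{equation}\label{two}
 \dot w(t)=(1-\zeta(t))\,w(t-\tau)-w(t).
\end{equation}
Here $\zeta=\zeta_1+\zeta_2$, and $\zeta_r\in[0,1]$ is the total weight that a particle of cluster $r$ gives to the other cluster.

\begin{lemma}\label{lem:split}
Let $h(s):=\min\{2,\,4\psi((s-L)_+)/\psi(L)\}$. If
\begin{equation}\label{split}
 (1+\tau)\Delta_v>4Lh(D)+4\int_D^\infty h(s)\dd s,
\end{equation}
then $w(t)>\Delta_v/2$ for all $t$. In particular, the solution does not flock.
\end{lemma}

\begin{proof}
Within a cluster $\ell_{ik}(t)\leq L$, and between the clusters $\ell_{ik}(t)\geq|z(t-\tau)|-L$. Since $\frac{m'}{m-1}+\frac m{m'-1}\leq4$, we obtain $\zeta(t)\leq h(|z(t-\tau)|)$.

Suppose that $w$ first reaches $\Delta_v/2$ at time $t_*$. For $t\in[0,t_*]$ we have $z(t-\tau)\geq D+t\Delta_v/2$. Hence $\zeta(t)\leq k(t)$, where $k(t):=h(D+t_+\Delta_v/2)$ is nonincreasing on $[-\tau,\infty)$. The function $g:=\Delta_v-w$ vanishes on $[-\tau,0]$. Lemma \ref{lem:hull} gives $w\leq\Delta_v$, so \eqref{two} implies
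\[
 \dot g(t)+g(t)-g(t-\tau)=\zeta(t)w(t-\tau)\leq\Delta_vk(t)\qquad\text{on }(0,t_*].
\]
By the monotonicity of $k$, the nonnegative function $G(t):=\frac{\Delta_v}{1+\tau}\int_{-\tau}^tk$ satisfies
\[
 \dot G(t)+G(t)-G(t-\tau)\geq\Delta_vk(t).
\]
Lemma \ref{lem:max} gives $g\leq G$ on $[0,t_*]$. Using $\tau\Delta_v\leq2L$ and \eqref{split}, we reach the contradiction
\[
 \frac{\Delta_v}2=g(t_*)\leq\frac1{1+\tau}\Bigl(\tau\Delta_vh(D)+2\int_D^\infty h\Bigr)<\frac{\Delta_v}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}(ii)]
Under \eqref{alg} we have
\[
 h(s)\lesssim\Bigl(\frac{1+L}{1+L+s}\Bigr)^\alpha .
\]
For $s\leq2L$ this follows from $h\leq2$. For $s\geq2L$ it follows from $1+s-L\geq(1+L+s)/3$. By \eqref{T}, both terms on the right-hand side of \eqref{split} are $\lesssim\mt$. So \eqref{split} holds if $\bar c=\bar c(\alpha,A)$ is large enough.
\end{proof}

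\begin{proof}[Proof of Theorem \ref{thm:dich}]
If $N\leq3$, then by \eqref{three} the function $d_V$ tends to zero and is integrable, so $d_X$ is bounded. If $N\geq4$ and $\int_0^\infty\psi=\infty$, then \eqref{cond2} always holds by \eqref{etalow}. If $N\geq4$ and $\psi$ is integrable, fix any $0<\Delta_v\leq2R_v$. Then \eqref{split} holds for large $D$.
\end{proof}

\begin{remark}[Flocking induced by the delay]\label{rem:induced}
Let $N\geq4$ and $\psi(s)=(1+s^2)^{-\beta}$ with $\beta>1/2$, so that Corollary \ref{cor:long} applies with $\theta=4^{-\beta}$. Take two clusters with $0<6\Delta_v<\theta(R_v-\Delta_v)$, placed far enough apart at time $0$. For $\tau=0$ they separate forever, by Lemma \ref{lem:split}. The same state, extended to negative times by free motion, flocks for all sufficiently large $\tau$, by Corollary \ref{cor:long}.
\end{remark}

\subsection{Two equal clusters}
Now let $N\geq4$ be even, and take the two-cluster datum with $R_v=\Delta_v/2$. We also allow the kinetic equation, with two atoms of mass $1/2$ and $\kappa=1$. For these data $\dot d_X=d_V$ on $[-\tau,0]$, so \eqref{cond} and \eqref{cond2} are equivalent. Define the nonincreasing function
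\[
 \overline\Theta(s):=\max_{0\leq a\leq L}\frac{\psi(a+s)}{\psi(a)} .
\]

\begin{proposition}\label{prop:exact}
If $\overline\Theta(D)\leq\kappa$ and $E\geq\int_D^\infty\chi\bigl(\overline\Theta(s)/\kappa\bigr)\dd s$, then this solution does not flock.
\end{proposition}

\begin{proof}
By symmetry, after a translation, the clusters are located at $\pm z(t)/2$. As long as $w$ stays positive, $z$ increases. The distance $\ell_{ik}(t)$ then equals $a:=(z(t)-z(t-\tau))/2\in[0,L]$ within a cluster, and $a+z(t-\tau)$ between the clusters. With $q:=\psi(a+z(t-\tau))/\psi(a)$ we find
\[
 \zeta(t)=\frac{2q}{\kappa+q}=\chi(q/\kappa)\leq\chi\bigl(\overline\Theta(z(t-\tau))/\kappa\bigr)\leq1 .
\]
By \eqref{two}, $\dot w\geq-w$, so $w$ stays positive forever. The same bound on $\zeta$ shows that
\[
 w(t)+\int_{t-\tau}^tw(s)\dd s+\int_D^{z(t-\tau)}\chi\bigl(\overline\Theta(s)/\kappa\bigr)\dd s
\]
is nondecreasing. Its value at $t=0$ is $E$. If the solution flocked, then $w\to0$ and $z\to z_\infty<\infty$. This would give $\int_D^{z_\infty}\chi(\overline\Theta/\kappa)\geq E$, which contradicts the hypothesis because the integrand is positive.
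\end{proof}

\begin{corollary}[Optimality]\label{cor:opt}
Let $N\geq4$ be even, or consider the kinetic equation.
\begin{enumerate}
\item[(i)] Let $\psi(s)=e^{-\lambda s}$ with $\lambda>0$, and let $\tau$ be arbitrary. Every solution with
\[
 E<\frac2\lambda\log\bigl(1+\kappa e^{-\lambda D}\bigr)
\]
flocks. If $e^{-\lambda D}\leq\kappa$, the symmetric two-cluster solution with
\[
 E\geq\frac2\lambda\log\bigl(1+\kappa^{-1}e^{-\lambda D}\bigr)
\]
does not flock. For the kinetic equation the two thresholds coincide for all $D\geq0$.
\item[(ii)] Let $\psi$ be integrable and let $\tau$ be arbitrary. If the right-hand side of \eqref{cond2} is multiplied by any constant $\gamma>\kappa^{-2}$, the condition no longer implies flocking.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we have $\Theta=\overline\Theta=\psi$. The claims follow by computing the integrals in \eqref{cond2} and in Proposition \ref{prop:exact}.

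For (ii), fix $\gamma'\in(\kappa^{-1},\gamma\kappa)$ and put $I:=\int_D^\infty\psi$. Choose $\Delta_v$ so that $E=2\gamma'I$, and let $D\to\infty$. Then $L\leq\gamma'I\to0$. From $\overline\Theta\leq\psi/\psi(L)$ we get $\overline\Theta(D)\to0$ and
\[
 \int_D^\infty\chi(\overline\Theta/\kappa)\leq\bigl(2\kappa^{-1}+o(1)\bigr)I .
\]
So for large $D$ the solution does not flock, by Proposition \ref{prop:exact}. On the other hand, $\Theta(s)\geq\psi(s+L)$ gives
\[
 \int_D^\infty\eta\geq\frac{2\kappa}{1+\psi(D)}\bigl(I-L\psi(D)\bigr)=\bigl(2\kappa-o(1)\bigr)I .
\]
Hence $E<\gamma\int_D^\infty\eta$ for large $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} Y.-P. Choi and J. Haskovec, \emph{Cucker--Smale model with normalized communication weights and time delay}, Kinet. Relat. Models 10 (2017), 1011--1033. Statements are numbered as in arXiv:1608.06747.

\bibitem{CP} Y.-P. Choi and C. Pignotti, \emph{Emergent behavior of Cucker--Smale model with normalized weights and distributed time delays}, arXiv:1902.03819.

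\bibitem{Con} E. Continelli, \emph{Asymptotic flocking for the Cucker--Smale model with time variable time delays}, arXiv:2206.11770.

\bibitem{CHP} E. Continelli, J. Haskovec and C. Pignotti, \emph{Consensus and flocking with transmission and reaction delays}, arXiv:2604.18848.

\bibitem{Cot} A. Cotil, \emph{Flocking of the Cucker--Smale and Motsch--Tadmor models on general weighted digraphs via a probabilistic method}, arXiv:2202.04899.

\bibitem{CS} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, \emph{A simple proof of the Cucker--Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. 7 (2009), 297--325.

\bibitem{HW} S.-Y. Ha and X. Wang, \emph{Emergent behaviors of the kinetic Motsch--Tadmor model in a phase-spatially extended setting}, arXiv:2609.17937.

\bibitem{H} J. Haskovec, \emph{A simple proof of asymptotic consensus in the Hegselmann--Krause and Cucker--Smale models with normalization and delay}, SIAM J. Appl. Dyn. Syst. 20 (2021), 130--148. Statements are numbered as in arXiv:2005.13589.

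\bibitem{LW} Y. Liu and J. Wu, \emph{Flocking and asymptotic velocity of the Cucker--Smale model with processing delay}, J. Math. Anal. Appl. 415 (2014), 53--61.

\bibitem{Mor} L. Moreau, \emph{Stability of continuous-time distributed consensus algorithms}, Proc. 43rd IEEE Conference on Decision and Control (2004), 3998--4003.

\bibitem{MT1} S. Motsch and E. Tadmor, \emph{A new model for self-organized dynamics and its flocking behavior}, J. Stat. Phys. 144 (2011), 923--947.

\bibitem{MT2} S. Motsch and E. Tadmor, \emph{Heterophilious dynamics enhances consensus}, SIAM Rev. 56 (2014), 577--621.

\bibitem{RC} M. Rodriguez Cartabia, \emph{Cucker--Smale model with time delay}, Discrete Contin. Dyn. Syst. 42 (2022), 2409--2432.

\bibitem{Sen} E. Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd ed., Springer, New York, 1981.

\end{thebibliography}

\end{document}
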